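\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp reaction times for flux-limited chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A density diffuses in the plane, is attracted by a chemical that an immobile target releases, and reacts
with the target. An, Kiselev and Yao bounded the time needed to consume half of the target when the speed
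limit $v_0$ of the chemotactic drift is at most one, the coupling $\gamma$ is large, and the attracted mass
exceeds that of the target by a factor much larger than $v_0^{-2}$. For $v_0\le1$ we prove matching upper and
lower bounds on this time, assuming only that $\gamma>4$ and that there is enough mass to consume half of the
target. Both thresholds are optimal. We then remove the restriction on $v_0$. In particular, we treat the
classical Keller--Segel flux without radial symmetry, and show that over-concentration slows a weak reaction
by at most a factor of order $\sqrt\gamma$. This order is attained. For radial targets we find the
corresponding factor for every speed limit.
\end{abstract}

\section{Introduction}

\subsection{The background}

Cells often find a target by moving up the gradient of a chemical that the target gives off. Sperm locate eggs
in this way, and immune cells locate infected tissue. The continuum description of this motion, chemotaxis, is
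due to Patlak \cite{Pat} and to Keller and Segel \cite{KS}. In the examples above the motion ends in a
reaction that consumes both parties, and one would like to know how long the whole process takes.

Kiselev and Ryzhik \cite{KR1,KR2} studied this question for a single self-attracting density.
Kiselev, Nazarov, Ryzhik and Yao \cite{KNRY} considered the more realistic system of a mobile density $\rho_1$
and an immobile target $\rho_2$, with the Keller--Segel flux. Their result in the plane requires radial data
and a strong reaction. The obstacle is over-concentration: a strong drift can collect $\rho_1$ in a small part
of the target, where it soon has nothing left to react with. Gong and Kiselev \cite{GK} removed the symmetry
assumption in one dimension. An, Kiselev and Yao \cite{AKY} removed it in the plane for a flux-limited model
(see \cite{PVW} for a kinetic derivation of such models), with a speed limit so low that over-concentration
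cannot occur.

Here we return to the model of \cite{AKY}. We determine the reaction time in the case of a low speed limit,
and we estimate the cost of over-concentration when the speed limit is high or absent.

\subsection{The rescaled model}

We use the dimensionless variables of \cite{AKY}, in which the diffusivity of $\rho_1$ and the radius of the
target equal one. The system, set in $\R^2$, is
\begin{equation}\label{main}
\begin{aligned}
&\partial_t\rho_1-\Delta\rho_1+\nabla\cdot\Big(\rho_1\frac{\nabla c}{|\nabla c|}\Psi(|\nabla c|)\Big)
=-\epsilon\rho_1\rho_2,\\
&\partial_t\rho_2=-\epsilon\rho_1\rho_2,\qquad \sigma c=(-\Delta)^{-1}\rho_2 .
\end{aligned}
\end{equation}
The smooth function $\Psi$ has slope $\chi>0$ and speed limit $v_0\in(0,\infty]$, in the sense that
\[
\Psi(z)=\chi z\quad\text{if }\chi z\le v_0/2,\qquad \min\{\chi z,v_0\}\le\Psi(z)\le v_0\quad\text{for all }z\ge0 .
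\]
This includes the cut-off of \cite{AKY}. The value $v_0=\infty$ gives the Keller--Segel flux of \cite{KNRY}.
The initial data are smooth, nonnegative and rapidly decaying. Writing $B_r=B(0,r)$, we assume
\begin{equation}\label{ic}
\int_{B_L}\rho_1(x,0)\,dx=M_0,\qquad 2\theta\one_{B_{19/20}}\le\rho_2(\cdot,0)\le2\theta\one_{B_1}.
\end{equation}
We take $L\ge8$, which is no loss for upper bounds. The drift is bounded a priori, and we work throughout with
the global smooth solution. The coupling constant and the half-time are
\[
\gamma=\frac{\theta\chi}{\sigma},\qquad \tau=\sup\Big\{t\ge0:\int_{\R^2}\rho_2(x,t)\,dx\ge\pi\theta\Big\}.
\]
The three cases of the main theorem of \cite{AKY} amount to the estimate
\begin{equation}\label{aky}
\tau\le C\Big(\frac{L^2}{\gamma}+\frac L{v_0}+\frac1{v_0^2}+\frac1{\epsilon v_0^2M_0}\Big)
\qquad\text{if}\quad v_0\le1,\quad\gamma\gg1,\quad M_0v_0^2\gg\theta .
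\end{equation}

\subsection{Main results}

In place of the last two conditions in \eqref{aky} we assume that, for some $\delta>0$,
\begin{equation}\label{H}
\gamma\ge4+\delta,\qquad M_0\ge(\pi+\delta)\theta .
\end{equation}
Constants depend only on $\delta$ unless we say otherwise. To state the result for $v_0\le1$, put
\[
q=\frac1{\epsilon M_0}+\frac{\theta}{M_0}\log\big(1+\min\{L,v_0^{-1}\}\big),\qquad
N=\min\Big\{\frac{M_0}{\theta},\ \frac{1+v_0^2L^2}{q}\Big\},
\]
\[
T_1=\frac{L^2}{\min\{\gamma,v_0L\}+\log(2+N)},\qquad T_2(z)=\min\Big\{L^2(e^z-1),\ \frac z{v_0^2}\Big\}.
\]

\begin{thm}\label{thm1}
Assume \eqref{ic}, \eqref{H} and $v_0\le1$. Then $\tau\le C\big(T_1+T_2(Cq)\big)$. If $\rho_1(\cdot,0)$ is
supported in $\{L/2\le|x|\le L\}$, then also $\tau\ge C^{-1}\big(T_1+T_2(q/C)\big)$. In particular, for such
data and $L\ge v_0^{-1}$,
\begin{equation}\label{sharp}
\tau\asymp\frac{L^2}{\min\{\gamma,v_0L\}+\log(2+N)}+\frac1{\epsilon v_0^2M_0}
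+\frac{\theta\log(1+v_0^{-1})}{v_0^2M_0}.
\end{equation}
\end{thm}

\begin{remark}
The theorem gives \eqref{aky} as soon as \eqref{H} holds and $M_0\ge\theta\log(1+v_0^{-1})$. For smaller mass
\eqref{aky} can fail: if $L=v_0^{-1}$, $\epsilon\theta=1$ and $M_0=4\theta$, then
$\tau\asymp v_0^{-2}\log v_0^{-1}$. The last term in \eqref{sharp} is the time that diffusion needs to feed a
unit target from a cloud of radius $v_0^{-1}$. The term $\log(2+N)$ accounts for the early arrival of a small
part of a large mass.
\end{remark}

The condition on $M_0$ in \eqref{H} cannot be improved. Indeed, $\tau=\infty$ if the total mass of $\rho_1$ is
less than $\|\rho_2(\cdot,0)\|_1-\pi\theta$, and this number can be arbitrarily close to $\pi\theta$. The next
theorem shows that the number $4$ cannot be lowered either.

\begin{thm}\label{thm2}
Assume \eqref{ic}, $0<\gamma\le4$, $M_0>\pi\theta$ and $v_0\in(0,\infty]$. With everything but $\epsilon$ fixed,
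\[
\lim_{\epsilon\to0}\frac{\log\tau}{\log(1/\epsilon)}=\frac4\gamma .
\]
\end{thm}

For comparison, without chemotaxis the half-time is exponentially large in $1/(\epsilon M_0)$ \cite{KNRY}.
So an arbitrarily weak attraction already changes the scaling. We turn to high speed limits.

\begin{thm}\label{thm3}
Assume \eqref{ic}, \eqref{H} and $1\le v_0\le\infty$. Then
\begin{equation}\label{fast}
\tau\le C\Big(\frac{L^2}\gamma+\frac L{v_0}+\min\Big\{e^{Cv_0}\Big(1+\frac1{\epsilon M_0}\Big),\
\gamma\log\gamma+\frac{\gamma}{\epsilon M_0}\Big\}\Big).
\end{equation}
If $v_0\ge4\gamma$, and in particular for the Keller--Segel flux, then
\begin{equation}\label{ks}
\tau\le C\Big(\frac{L^2}\gamma+\min\Big\{1+\frac\gamma{\epsilon M_0},\
\gamma^2\log\gamma+\frac{\sqrt\gamma}{\epsilon M_0}\Big\}\Big).
\end{equation}
\end{thm}

\begin{remark}
No symmetry is assumed in Theorem~\ref{thm3}. Theorem~1.1 of \cite{KNRY} gives
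$\tau\lesssim L^2/\gamma+\log\gamma$ for radial data, provided that $\gamma$, $M_0/\theta$ and
$\epsilon M_0/\gamma$ are large and $\chi\gamma/\epsilon$ is bounded below. A variant in the same paper removes
the logarithm. The first bound in \eqref{ks} gives $\tau\lesssim L^2/\gamma+1$ for all data once
$\epsilon M_0\ge\gamma$.
\end{remark}

The last theorem identifies the cost of over-concentration. Define
\[
P=\begin{cases}v_0\log(e\gamma/v_0^2),&1\le v_0\le\sqrt\gamma,\\ \sqrt\gamma,&\sqrt\gamma\le v_0\le\infty.\end{cases}
\]

\begin{thm}\label{thm4}
Assume \eqref{ic}, \eqref{H} and $1\le v_0\le\infty$. Let $\rho_2(\cdot,0)$ be radial, and let
$\rho_1(\cdot,0)$, which need not be radial, be supported in $B_L$. With everything but $\epsilon$ fixed,
\[
C^{-1}\min\{P,e^{v_0/C}\}\le\liminf_{\epsilon\to0}\epsilon M_0\tau\le\limsup_{\epsilon\to0}\epsilon M_0\tau
\le C\min\{P,e^{Cv_0}\}.
\]
\end{thm}

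\begin{remark}
Thus the factor $\sqrt\gamma$ in \eqref{ks} is optimal. Heuristically, $\rho_1$ eats a hole in the target, fills
it, and afterwards reacts only in a layer of width $\gamma^{-1/2}$ along its edge. Theorems~\ref{thm1} and
\ref{thm4} also show that, for a radial target and large $\gamma$, a weak reaction is fastest when $v_0$ is of
order one.
\end{remark}

\begin{remark}
For $v_0\ge1$ our results are less complete than for $v_0\le1$. One would like to have
$\tau\lesssim L^2/\gamma+L/v_0+1+\min\{P,e^{Cv_0}\}/(\epsilon M_0)$ for all data and parameters. We prove this
when $v_0$ or $\gamma$ is bounded, and for $v_0\ge4\gamma$ when $\epsilon M_0\ge\gamma$ or
$\epsilon M_0\le\gamma^{-3/2}/\log\gamma$. For radial targets we prove it in the limit $\epsilon\to0$. We do not
know whether it holds in general.
\end{remark}

As in \cite{KNRY,AKY}, the starting point is that up to time $\tau$ the drift points inward outside the target.
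As in \cite{AKY}, heat kernel bounds control the spreading near the target. We do not use the mass comparison
principle of these papers. Instead we keep the reaction in the linear problem and estimate the probability that
a single particle reacts, using Lyapunov functions in the manner of \cite{Kh}. The factor $\sqrt\gamma$ comes
from a weighted isoperimetric inequality for the metric $e^{\chi c}|dx|$, proved in Section~\ref{sec:iso}.

\section{Reaction probability: problem reformulation}

Set
\[
n=\frac{\rho_1}\theta,\quad g=\frac{\rho_2}\theta,\quad u=\chi c,\quad\mu=\gamma g,\quad
\lambda=\epsilon\theta,\quad m=\frac{M_0}\theta,\quad\Phi(z)=\Psi(z/\chi).
\]
Then $\lambda m=\epsilon M_0$, $\min\{z,v_0\}\le\Phi(z)\le\min\{2z,v_0\}$, and \eqref{main} becomes
\begin{equation}\label{sys}
\partial_tn=\Delta n-\nabla\cdot(nb)-\lambda gn,\quad\partial_tg=-\lambda gn,\quad u=(-\Delta)^{-1}\mu,\quad
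b=\Phi(|\nabla u|)\frac{\nabla u}{|\nabla u|}.
\end{equation}
Here $(-\Delta)^{-1}$ is convolution with $-\frac1{2\pi}\log|x|$. From now on the letter $c$ denotes small
positive constants. We write $\mu(E)=\int_E\mu\,dx$ and $G(t)=\int g(x,t)\,dx$.

We regard $g$ and $b$ as given coefficients. Except in Section~\ref{sec:limit}, we redefine $g,u,b$ for $t>\tau$
to keep their values at time $\tau$. Then for all $t\ge0$
\begin{equation}\label{class}
0\le g\le2\cdot\one_{B_1},\qquad\pi\le G\le2\pi,\qquad|\nabla u|\le2\gamma,\qquad
-\gamma\log(1+|x|)\le u\le C\gamma .
\end{equation}
In particular $|b|\le\min\{v_0,4\gamma\}$, and $b=\nabla u$ if $v_0\ge4\gamma$.

Let $X$ be the diffusion with generator $\cL=\Delta+b\cdot\nabla$. A particle that is at $y$ at time $s$ reacts
within the next $T$ units of time with probability
\[
p(y,s;T)=\E_{y,s}\Big[1-\exp\Big(-\lambda\int_s^{s+T}g(X_t,t)\,dt\Big)\Big].
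\]
The two densities lose mass at the same rate. By the Feynman--Kac formula,
\begin{equation}\label{FK}
\int n(x,0)\,p(x,0;T)\,dx=G(0)-G(T)\le\pi\qquad\text{for }T\le\tau .
\end{equation}
By \eqref{ic}, the left side is at least $3\pi/4$ when $T=\tau<\infty$. Note that \eqref{FK} gives
$\tau<T$ whenever $m\,p(x,0;T)>\pi$ for all $x\in B_L$.

We shall use nonnegative solutions of the linear equation
\begin{equation}\label{lin}
\partial_tf=\Delta f-\nabla\cdot(fb)-\lambda gf,\qquad\text{for which}\qquad
\frac d{dt}\int\phi f=\int(\cL\phi-\lambda g\phi)f .
\end{equation}
We denote by $\nu$ the solution with initial datum $m^{-1}n(\cdot,0)\one_{B_L}$, which is a probability density.
For $t\le\tau$ we have $m\nu\le n$, and hence
\begin{equation}\label{nu}
\lambda\int_0^\tau\!\!\int g\nu\le\frac\pi m,\qquad\int\nu(x,t)\,dx\ge1-\frac\pi m .
\end{equation}
Under \eqref{H} the last quantity is at least $c$.

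\section{Transport estimates}

The first lemma is a version of \cite[Lemma 3.1]{AKY} that takes into account the tangential part of $\nabla u$.

\begin{lemma}\label{drift}
For $r=|x|>1$ and $\hat x=x/r$ we have $-\nabla u\cdot\hat x\ge\frac\gamma{2(r+1)}$,
$|\nabla u|\le\frac{\gamma G}{2\pi(r-1)}$, and
\begin{equation}\label{inward}
-b\cdot\hat x\ge\min\Big\{\frac\gamma{2(r+1)},\ v_0\sqrt{1-r^{-2}}\Big\}.
\end{equation}
Consequently $\cL|x|^2\le4+2\sup|b|$ everywhere.
\end{lemma}

\begin{proof}
We have $-\nabla u(x)=\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\mu(y)\,dy$. For $y\in B_1$ the vector
$(x-y)/|x-y|^2$ has length at most $1/(r-1)$, and its radial component is at least $1/(r+1)$. This gives the
first two bounds. These vectors lie in the convex cone of half-angle $\arcsin(1/r)$ about $\hat x$, so
$-\nabla u\cdot\hat x\ge|\nabla u|\sqrt{1-r^{-2}}$. Since $\Phi(z)/z\ge\min\{1,v_0/z\}$, \eqref{inward} follows.
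The last claim holds because $b\cdot x\le0$ outside $B_1$.
\end{proof}

Put $\bar v=\min\{v_0,1\}$ and
\[
V(x)=\frac{|x|^2}\gamma+\frac1{v_0}\sqrt{|x|^2+\bar v^{-2}},\qquad V_L=\max_{|x|\le L}V .
\]

\begin{lemma}\label{lyap}
Let $\gamma\ge4+\delta$. There is $C_0\ge20$ such that, with $R=C_0/\bar v$,
\[
\cL V\le-c+C\one_{B_R}\quad\text{in }\R^2,\qquad\frac1{|x|}+b\cdot\hat x\le0\quad\text{for }|x|\ge R .
\]
\end{lemma}

\begin{proof}
Let $V_1,V_2$ be the two terms of $V$. We have $\Delta V_1=4/\gamma$ and
$\Delta V_2\le2v_0^{-1}(r^2+\bar v^{-2})^{-1/2}\le2$. Also $b\cdot\nabla V\le9$ in $B_1$, and
$b\cdot\nabla V\le0$ outside $B_1$. So $\cL V\le C$.

Let $r\ge R$, so that $\Delta V_2\le2/C_0$. If the minimum in \eqref{inward} is its first entry, then
$\cL V\le\frac4\gamma-\frac r{r+1}+\frac2{C_0}\le-c$ for large $C_0$. Otherwise
$-b\cdot\hat x\ge\frac{\sqrt3}2v_0$, whence $\cL V_1\le0$ and
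$\cL V_2\le\frac2{C_0}-\frac{\sqrt3}{2\sqrt2}\le-\frac12$. In both cases $-b\cdot\hat x\ge1/r$.
\end{proof}

The radius $R$ keeps this meaning below.

\begin{lemma}\label{repeat}
Let $f(t)$ be the solution of \eqref{lin} at time $s+t$ issued from a compactly supported probability measure
$f_0$ at time $s$, and let $p(t)=1-\int f(t)$. If $\gamma\ge4+\delta$, then
\begin{equation}\label{occ1}
(1-p(T))\,T\le C\int V\,df_0+C\int_0^T\!\!\int_{B_R}f .
\end{equation}
For any $\gamma$ and $r$, if $p(y,s';t_0)\ge p_0>0$ for all $y\in B_r$ and $s'\ge0$, then
\begin{equation}\label{occ2}
\int_0^T\!\!\int_{B_r}f\le t_0+\frac{t_0\,p(T)}{p_0}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{occ1}, take $\phi=V\ge0$ in \eqref{lin}, use Lemma~\ref{lyap}, and integrate in time. For
\eqref{occ2} we may assume $T>t_0$. The Markov property gives $p(t+t_0)-p(t)\ge p_0\int_{B_r}f(t)$. The integral
of the left side over $[0,T-t_0]$ is at most $t_0p(T)$, and the remaining interval contributes at most $t_0$ to
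\eqref{occ2}.
\end{proof}

Taking $f=\nu$ and using \eqref{nu}, we obtain the following.

\begin{cor}
Assume \eqref{H}. For every finite $T\le\tau$,
\begin{equation}\label{occ3}
T\le CV_L+C\int_0^T\!\!\int_{B_R}\nu .
\end{equation}
If $p(y,s;t_0)\ge p_0$ for all $y\in B_R$ and $s\ge0$, then
\begin{equation}\label{master}
\tau\le C\Big(V_L+t_0+\frac{t_0}{mp_0}\Big).
\end{equation}
\end{cor}

\section{Heat kernel bounds and reaction for low speed limit}

\subsection{Local reaction}

Suppose that $|b|\le v$, and let $\Gamma$ be the transition density of $X$ from $y$ to $x$ over a time interval
of length $t$. With universal constants,
\begin{equation}\label{aronson}
\Gamma\ge\frac cte^{-C|x-y|^2/t-Cv^2t}\quad(t>0),\qquad
\Gamma\le\frac Cte^{-c|x-y|^2/t}\quad(t\le v^{-2}),\qquad\Gamma\le Cv^2\quad(t\ge v^{-2}).
\end{equation}
For $t\le v^{-2}$ these are Aronson's bounds \cite{Ar}, after a rescaling that makes $v=1$. For larger $t$ they
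follow from the Chapman--Kolmogorov identity, the lower bound by the usual chaining in
$\lceil v^2t+|x-y|^2/t\rceil$ steps.

\begin{lemma}\label{local}
Let $|b|\le v$, $r\ge1$ and $0<t\le\max\{1,v^{-2}\}$. Then for $|y|\le r$ and $s\ge0$,
\[
p(y,s;t)\ge\frac{c\,\exp(-Cr^2/t-Cv^2t)}{\lambda^{-1}+\log(2+t)} .
\]
\end{lemma}

\begin{proof}
Write $Y_a=\int_a^{s+t}g(X_{t'},t')\,dt'$ for $s\le a\le s+t$. By \eqref{class} and the upper bound in
\eqref{aronson}, $\E_{z,a}Y_a\le S:=C\log(2+t)$ for all $z$ and $a$. Since $G\ge\pi$, the lower bound in
\eqref{aronson}, used for elapsed times in $[t/2,t]$, gives $\E_{y,s}Y_s\ge c\exp(-Cr^2/t-Cv^2t)$.
Let $\lambda'=\min\{\lambda,1/S\}$. By Jensen's inequality $\E_{z,a}e^{-\lambda'Y_a}\ge e^{-1}$, so the Markov
property yields
\[
p(y,s;t)\ge\E_{y,s}(1-e^{-\lambda'Y_s})=\lambda'\,\E_{y,s}\int_s^{s+t}g(X_a,a)e^{-\lambda'Y_a}\,da
\ge\frac{\lambda'}e\,\E_{y,s}Y_s .\qedhere
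\]
\end{proof}

In the next two subsections $v_0\le1$, and we write
\[
L_*=\min\{L,v_0^{-1}\},\qquad K=mq=\lambda^{-1}+\log(1+L_*),\qquad K_0=\lambda^{-1}+\log(1+v_0^{-1}).
\]

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm1}]
By Lemma~\ref{local}, we may take $t_0=v_0^{-2}$ and $p_0=c/K_0$ in \eqref{master}. Hence
\begin{equation}\label{first}
\tau\le C\Big(\frac{L^2}\gamma+\frac L{v_0}+\frac1{v_0^2}+\frac{K_0}{mv_0^2}\Big).
\end{equation}

\textbf{Case 1:} $L\ge v_0^{-1}$. Here $K_0=K$ and $T_2(q)=q/v_0^2$, so \eqref{first} gives
$\tau\le C\big(L^2/\min\{\gamma,v_0L\}+T_2(q)\big)$. As $\min\{\gamma,v_0L\}\ge1$, it remains to show that
$\tau\le CL^2/\log N$ when $N$ exceeds a large constant. We claim that for $|y|\le R$, $s\ge0$ and $T>0$,
\begin{equation}\label{trap}
p(y,s;T)\ge c\,e^{-CR^2/T}\min\Big\{1,\frac{1+v_0^2T}K\Big\}.
\end{equation}
Indeed, \eqref{occ1} and \eqref{occ2} with $f_0$ the unit mass at $y$ give $(1-p)T\le Cv_0^{-2}(1+Kp)$, where
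$p=p(y,s;T)$. If $v_0^2T$ exceeds a large constant, this forces $p\ge1/2$ or $p\ge cv_0^2T/K$. For the other
$T$, \eqref{trap} is Lemma~\ref{local} with $t=\min\{T,v_0^{-2}\}$.

By Lemma~\ref{lyap} and It\^o's formula, $|X_t|\le|X_0|+\sqrt2\,\beta_t$ until $X$ reaches $\overline{B}_R$,
where $\beta$ is a standard one-dimensional Brownian motion. So from $B_L$ the process reaches $\overline B_R$
by time $T$ with probability at least $\Prob(\sqrt2\beta_T\le-L)\ge ce^{-CL^2/T}$. Since $R\le C_0L$, the strong
Markov property and \eqref{trap} give
\[
m\,p(x,0;2T)\ge c\,e^{-C_1L^2/T}\min\Big\{m,\frac{1+v_0^2T}q\Big\},\qquad x\in B_L .
\]
For $T=2C_1L^2/\log N$ the right side is at least $c\sqrt N/\log N$, which exceeds $\pi$ for large $N$. Thus
$\tau\le2T$.

\textbf{Case 2:} $L\le v_0^{-1}$ and $q\le q_0$, with $q_0$ a small constant. For $t\le L^2$ and $x\in B_L$,
Lemma~\ref{local} gives $m\,p(x,0;t)\ge cq^{-1}e^{-C_2L^2/t}$. With $t=2C_2L^2/\log(1/q)$ this exceeds $\pi$.
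Since $N\le2/q$ and $v_0L\le1$, we get $\tau\le t\le CT_1$.

\textbf{Case 3:} $L\le v_0^{-1}$ and $q\ge q_0$. Let $t_j=2^jL^2$, and suppose that
$t_J\le\min\{\tau,v_0^{-2}\}$. By Lemma~\ref{drift}, $\int|x|^2\nu(t_j)\le7t_j$. By \eqref{nu} and Chebyshev's
inequality, for $j<J$ the density $\nu(t_j)$ has mass at least $c$ in a disc $B_{C\sqrt{t_j}}$. By
Lemma~\ref{local}, $\nu$ loses mass at least $c/(K+j)$ during $[t_j,t_{j+1}]$. Summing and using \eqref{nu}, we
find $c\log(1+J/K)\le\pi/m$. As $m\ge\pi$, this gives $J\le Cq$. Therefore
\[
\min\{\tau,v_0^{-2}\}\le L^2e^{C_3q}.
\]
If $\tau\le v_0^{-2}$, we have both $\tau\le L^2e^{C_3q}$ and $\tau\le q/(q_0v_0^2)$. If $\tau>v_0^{-2}$, then
$v_0^{-2}\le L^2e^{C_3q}$, so $K_0\le K+C_3q$, and \eqref{first} gives
$\tau\le Cq/v_0^2\le CqL^2e^{C_3q}$. In either case $\tau\le CT_2(Cq)$.
\end{proof}

\subsection{The lower bound}

Let $Z(y,s;T)=\E_{y,s}\int_s^{s+T}\one_{B_1}(X_t)\,dt$ be the expected time spent in the target.

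\begin{proof}[Proof of the lower bound in Theorem~\ref{thm1}]
Let $|y|\ge L/4$, so that $\dist(y,B_1)\ge L/8$. By \eqref{aronson},
\[
Z(y,s;T)\le C\omega(T),\qquad\omega(T):=\log(1+T/L^2)+v_0^2T .
\]
Hence $p(y,s;T)\le C\lambda\omega(T)$. Next, \eqref{aronson} gives $Z(z,s';L_*^2)\ge c\log(1+L_*)$ for
$|z|\le1$. By the strong Markov property, the probability of reaching $\overline B_1$ from $y$ within time $T$ is
at most $C\omega(T+L_*^2)/\log(1+L_*)$. This also bounds $p(y,s;T)$. Since
$\omega(T+L_*^2)\le C(1+\omega(T))$, the two bounds combine to
\begin{equation}\label{pup}
p(y,s;T)\le C\min\Big\{1,\frac{1+\omega(T)}K\Big\},\qquad|y|\ge L/4 .
\end{equation}

We first show that $\tau\ge cT_1$. We may assume that $128\,\tau\le L^2/(1+\min\{\gamma,v_0L\})$. For
$|x|\ge L/4$, Lemma~\ref{drift} gives $|b|\le16\min\{\gamma,v_0L\}/L$. So in this region the drift moves a
particle by at most $L/8$ during $[0,\tau]$. A particle starting from $|x|\ge L/2$ therefore reaches
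$|x|=L/4$ by time $\tau$ with probability at most $Ce^{-cL^2/\tau}$. Also $\omega(\tau)\le1+v_0^2L^2$. By
\eqref{FK} and \eqref{pup}, $3\pi/4\le CNe^{-cL^2/\tau}$. Thus $\tau\ge cL^2/\log(2+N)\ge cT_1$.

Next, \eqref{FK} and \eqref{pup} give $q\le C(1+\omega(\tau))$. If $q$ exceeds a large constant $q_1$, then
$\omega(\tau)\ge cq$, and so $\tau\ge T_2(cq)$. If $q\le q_1$, then $T_2(q)\le CqL_*^2$ and
\[
\frac{qL^2}{T_1}\le q\Big(v_0L+\log\Big(2+\frac{1+v_0^2L^2}q\Big)\Big)\le C(1+v_0^2L^2)\le\frac{CL^2}{L_*^2}.
\]
Hence $T_2(q)\le CT_1\le C\tau$.
\end{proof}

\begin{remark}
With $p\le1$ in place of \eqref{pup}, the same argument gives
$\tau\ge cL^2/\big(\min\{\gamma,v_0L\}+\log(2+m)\big)$ for every $v_0$. So the dependence on $L$ in
Theorem~\ref{thm3} is sharp unless $m$ is exponentially large.
\end{remark}

\subsection{Weak attraction}

\begin{proof}[Proof of Theorem~\ref{thm2}]
In this proof constants may depend on everything except $\epsilon$, and $\lambda\le1$.

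Let $0<a<\gamma/2$ and $U=(1+|x|^2)^{a/2}$. By \eqref{inward},
$\cL U\le a\big(a-\frac\gamma2+o(1)\big)|x|^{a-2}$ as $|x|\to\infty$. Thus
$\cL U\le-c(1+|x|^2)^{a/2-1}+C\one_{B_r}$ for some $r$. For $t\le\tau$ the density $\nu(t)$ has mass at least
$c$ and second moment at most $C(1+t)$, so $\int(1+|x|^2)^{a/2-1}\nu\ge c(1+t)^{a/2-1}$. By Lemma~\ref{local} we
may take $t_0=1$ and $p_0=c\lambda$ in \eqref{occ2}. Now \eqref{lin} gives, for $T\le\tau$,
\[
c\int_0^T(1+t)^{a/2-1}dt\le C+C\int_0^T\!\!\int_{B_r}\nu\le\frac C\lambda .
\]
Hence $\tau\le C\lambda^{-2/a}$. Letting $a\to\gamma/2$ proves the upper bound.

For $\gamma=4$ the lower bound follows from \eqref{FK} and $p(x,0;T)\le2\lambda T$. Let $\gamma/2<a<2$. Choose
$\eta\in(0,1)$ with $\gamma(\pi+\eta)<2\pi a$, and let $t_1<\tau$ satisfy $G(t_1)=\pi+\eta$. Since $\Phi(z)=z$
for small $z$, Lemma~\ref{drift} provides a continuous function $h$, independent of $\epsilon$, such that
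$|b(x,t)|\le h(|x|)$ for $t\ge t_1$ and $h(r)=a/r$ for large $r$. Fix a continuous compactly supported
$\psi\ge\one_{[0,1]}$, and define a radial function $U$ by
\[
U''+\Big(\frac1r-h\Big)U'=\psi,\qquad U(0)=U'(0)=0 .
\]
Then $U'\ge0$, $U\le C(1+r^a)$, and $\cL U\ge\one_{B_1}$ for $t\ge t_1$. For $|y|\le1$ and $s\ge t_1$, It\^o's
formula and Jensen's inequality give $Z(y,s;T)\le\E_{y,s}U(X_{s+T})\le C(1+T)^{a/2}$. By the strong Markov
property the final bound holds for every $y$. Hence $\eta=G(t_1)-G(\tau)\le C\lambda(1+\tau)^{a/2}$, and it
remains to let $a\to\gamma/2$.
\end{proof}

\section{Reaction for high speed limit}

From now on \eqref{H} holds and $v_0\ge1$. Thus $R=C_0$ and $V_L\le L^2/\gamma+2L/v_0$.

\begin{proof}[Proof of \eqref{fast}]
By Lemma~\ref{local}, we may take $t_0=1/v_0$ and $p_0=e^{-Cv_0}\min\{1,\lambda\}$ in \eqref{master}. This gives
the first entry of the minimum.

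For the second entry we use the chemical itself as a test function. Fix a finite $T\le\tau$ and an integer
$J\ge2$. Choose $0=t_0<\dots<t_J=T$ with $G(t_{j-1})-G(t_j)\le\pi/J$, and put $u_j=u(\cdot,t_j)$. For
$t\in[t_{j-1},t_j]$ the function $g(\cdot,t)-g(\cdot,t_j)$ takes values in $[0,2]$ and has integral at most
$\pi/J$. By rearrangement,
\begin{equation}\label{jump}
-\Delta u_j\le\mu,\qquad|\nabla u-\nabla u_j|\le\eta:=C\gamma J^{-1/2},\qquad u-u_j\le C\gamma J^{-1}\log J
\end{equation}
on this interval. Since $b\cdot\nabla u\ge\frac12|b|^2$, we get $b\cdot\nabla u_j\ge\frac14|b|^2-\eta^2$.

Fix $\zeta\in C_0^\infty(B_{2R})$ with $\zeta=|x|^2$ in $B_R$, and set $\phi_j=\zeta+Qu_j$. By \eqref{inward},
$|b|\ge c$ in $B_{2R}\setminus B_R$. So for a large constant $Q$ and $t\in[t_{j-1},t_j]$,
\[
\cL\phi_j\ge\Delta\zeta-|b||\nabla\zeta|+\frac Q4|b|^2-Q\eta^2-Q\mu\ge\one_{B_R}-Q\eta^2-Q\mu .
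\]
Apply \eqref{lin} with $f=\nu$ and $\phi=\phi_j$ on $[t_{j-1},t_j]$, and sum over $j$. By \eqref{class}, the
terms at times $0$ and $T$ and the reaction terms contribute at most $C\gamma\log L$. By \eqref{jump}, the terms
$\int(\phi_j-\phi_{j+1})\nu(t_j)$ add up to at most $C\gamma\log J$. By \eqref{nu},
$\int_0^T\!\int\mu\nu\le\pi\gamma/(\lambda m)$. Therefore
\[
\int_0^T\!\!\int_{B_R}\nu\le Q\eta^2T+\frac{C\gamma}{\lambda m}+C\gamma\log(JL).
\]
We insert this in \eqref{occ3} and take $J$ to be a large multiple of $\gamma^2$, so that the first term is
absorbed. Finally $\gamma\log L\le2\gamma\log\gamma+L^2/\gamma$, as one sees by considering $L\le\gamma^2$ and
$L\ge\gamma^2$ separately.
\end{proof}

\section{Reaction for the Keller--Segel flux}

In this section $v_0\ge4\gamma$, so that $b=\nabla u$ and $V_L\le CL^2/\gamma$.

\subsection{Compression forces reaction}

The drift has divergence $-\gamma g$, so it compresses only where reaction takes place.

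\begin{proof}[Proof of the first bound in \eqref{ks}]
Let $f$ solve \eqref{lin} with $\lambda$ replaced by $\gamma$, starting at time $s$ from the unit mass at
$y\in B_R$. We use the notation of Lemma~\ref{repeat}. Integrating by parts,
\[
\frac d{dt}\|f\|_2^2=-2\|\nabla f\|_2^2+\int\mu f^2-2\int\mu f^2\le-2\|\nabla f\|_2^2 .
\]
Nash's inequality $\|f\|_2^4\le C\|f\|_1^2\|\nabla f\|_2^2$ \cite{Nash} gives $\|f(t)\|_2\le Ct^{-1/2}$. The
estimate \eqref{occ1} holds for any reaction rate, and here it yields $t_0\int f(t_0)\le C+C\sqrt{t_0}$. So
$\int f(t_0)\le1/2$ for a large constant $t_0$. In other words $\E_{y,s}(1-e^{-\gamma Y})\ge1/2$, where
$Y=\int_s^{s+t_0}g(X_t,t)\,dt$. By concavity, $1-e^{-\lambda Y}\ge\min\{1,\lambda/\gamma\}(1-e^{-\gamma Y})$.
Thus \eqref{master} applies with $p_0=\frac12\min\{1,\lambda/\gamma\}$, and gives
$\tau\le C(L^2/\gamma+1+\gamma/(\lambda m))$.
\end{proof}

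\subsection{A weighted isoperimetric inequality}\label{sec:iso}

In this subsection time is fixed. Since $\mu(B_1)\ge\pi\gamma\ge4\pi$, we can define
\[
\ell(y)=\min\{r:\mu(B(y,r))\ge4\pi\},\qquad\text{and then}\qquad\gamma^{-1/2}\le\ell(y)\le|y|+1 .
\]
Radii of this type are familiar from the work of Christ \cite{Ch} and Shen \cite{Sh}. Give $\overline B_{3R}$ the
metric $e^u|dx|$, whose curvature $e^{-2u}\mu$ is nonnegative. Let $d(y)$ be the distance from $y$ to
$\partial B_{3R}$ in this metric. The symbol $\dist$ refers to the Euclidean distance.

The next lemma is a quantitative relative of Huber's theorem on paths of finite length for such metrics
\cite{Hu}; see also \cite{LRW}. Its first step is a Schwarz lemma in the spirit of Ahlfors \cite{Ah}.

\begin{lemma}\label{huber}
For $y\in B_{3R}$ we have $d(y)\le32\,e^{u(y)}\ell(y)$.
\end{lemma}

\begin{proof}
Let $d(z)\ge2a>0$, and let $\Omega$ be the component of $\{d>a\}$ that contains $z$. Every point of
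$\{d\le a\}$ is joined to $\partial B_{3R}$ within that set, so $\Omega$ is simply connected. Let $d_z$ be the
metric distance from $z$. By the Laplacian comparison theorem for nonnegative curvature \cite{Ca}, the
Laplace--Beltrami operator applied to $d_z$ is at most $1/d_z$ in the weak sense on $\{0<d_z<2a\}$. So
$\log d_z$ is superharmonic there, and this property is conformally invariant. Hence
$h=\min\{\log(d_z/a),0\}$ is superharmonic in $\Omega\setminus\{z\}$, and it vanishes on $\partial\Omega$.

Let $\varphi$ map $\Omega$ conformally onto the unit disc, with $\varphi(z)=0$. The function $h-\log|\varphi|$
has the finite limit $\log\big(e^{u(z)}/(a|\varphi'(z)|)\big)$ at $z$. It is therefore superharmonic in $\Omega$,
and nonnegative by the minimum principle. By Koebe's one-quarter theorem,
\begin{equation}\label{koebe}
e^{u(z)}\ge a|\varphi'(z)|\ge\frac a{4\dist(z,\partial\Omega)} .
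\end{equation}

Fix $y$ and put $r(a)=\dist(y,\{d\le a\})$. If $2a\le d(y)$ and $|z-y|\le r(2a)$, then $d(z)\ge2a$ and
$\dist(z,\partial\Omega)\le2r(a)$, so \eqref{koebe} gives $e^{u(z)}\ge a/(8r(a))$. On the other hand, the mean of
$u$ over $\partial B(y,r)$ has derivative $-\mu(B(y,r))/(2\pi r)$ in $r$. For $r\ge\ell(y)$ this mean is
therefore at most $u(y)-2\log(r/\ell(y))$. It follows that
\[
e^{u(y)}\ge\frac a{8r(a)}\max\Big\{1,\Big(\frac{r(2a)}{\ell(y)}\Big)^2\Big\}.
\]
Suppose that $d(y)>32e^{u(y)}\ell(y)$, and let $x_k=r(2^{-k}d(y))/\ell(y)$. The last inequality gives
$x_k\ge2^{2-k}\max\{1,x_{k-1}^2\}$ for $k\ge1$. By induction $x_k\ge2^k$ for $k\ge1$. This is impossible, because
$r(a)\le3R$.
\end{proof}

\begin{lemma}\label{iso}
For every nonnegative $f\in C_0^\infty(B_{2R})$,
\begin{equation}\label{sob}
\int f\le C\int f\ell\mu+C\sqrt\gamma\int|\nabla f-f\nabla u| .
\end{equation}
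\end{lemma}

\begin{proof}
By Sard's theorem and the coarea formula for $fe^{-u}$, it suffices to prove that
\begin{equation}\label{isop}
\int_Ee^u\le C\int_Ee^u\ell\mu+C\sqrt\gamma\int_{\partial E}e^u
\end{equation}
for smoothly bounded open sets $E$ with $\overline E\subset B_{2R}$. We may assume that $E$ is connected. The
idea is to give $e^u$ a phase that makes it nearly holomorphic outside a system of cuts, and to use Cauchy's
formula.

Divide $E$ into finitely many cells of diameter at most $h$. In each cell choose a point $y_j$, and let
$\alpha_j$ be the $\mu$-mass of the cell. Put
\[
u_h=u-(-\Delta)^{-1}(\mu\one_E)-\frac1{2\pi}\sum_{\rm cells}\alpha_j\log|x-y_j| .
\]
Then $\|\nabla(u-u_h)\|_{L^1(E)}\to0$ as $h\to0$, since $x/|x|^2$ is locally integrable. For each hole $H$, that
is, each bounded component of $\R^2\setminus\overline E$, add to the list the mass $\alpha_j=\mu(H)$ and a point
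$y_j\in H$ with $e^{u(y_j)}\le2\min_{\partial H}e^u$. The function
\[
w=u_h+\frac1{2\pi}\sum_{{\rm all}\ j}\alpha_j\log|x-y_j|
\]
is harmonic in $E$, is $C^1$ up to the boundary, and has zero flux through the boundary of each hole. So it has a
single-valued harmonic conjugate $w^*$ in $E$.

Join each $y_j$ to $\partial B_{3R}$ by a simple polygonal arc $\Gamma_j$ with $\int_{\Gamma_j}e^u\le2d(y_j)$. Let
$\arg_j$ be a continuous branch of $\arg(x-y_j)$ in $B_{3R}\setminus\Gamma_j$. Define
\[
\vartheta=w^*-\frac1{2\pi}\sum_j\alpha_j\arg_j,\qquad F=e^{u+i\vartheta}\one_E .
\]
The function $F$ is bounded and has bounded variation. In $E$, away from the arcs, $u_h+i\vartheta$ is
holomorphic, so $\bar\partial F=F\,\bar\partial(u-u_h)$ there. Across $\Gamma_j$ the phase jumps by $\alpha_j$, so
this arc contributes at most $\min\{2,\alpha_j\}e^u$ to the jump of $F$. The total variation of the measure
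$\bar\partial F$ therefore satisfies
\[
\|\bar\partial F\|\le\int_Ee^u|\nabla(u-u_h)|+\int_{\partial E}e^u+2\sum_j\min\{2,\alpha_j\}\,d(y_j).
\]
Since $F=\frac1{\pi z}*\bar\partial F$, we have $\int_Ee^u=\int|F|\le C\|\bar\partial F\|$.

As $h\to0$, the part of the sum that comes from the cells tends to $\int_Ed(y)\mu(y)\,dy$, which is at most
$32\int_Ee^u\ell\mu$ by Lemma~\ref{huber}. For a hole $H$, the same lemma gives
$d(y_j)\le C\min_{\partial H}e^u$. Moreover, by the Euclidean isoperimetric inequality,
\[
\min\{2,\mu(H)\}\le\sqrt{2\mu(H)}\le2\sqrt{\gamma|H|}\le C\sqrt\gamma\,\operatorname{length}(\partial H).
\]
So $H$ contributes at most $C\sqrt\gamma\int_{\partial H}e^u$. This proves \eqref{isop}.
\end{proof}

\subsection{The reaction estimate}

We now let $\ell=\ell(y,t)$ depend on time, and bound the time integrals of the two terms on the right side of
\eqref{sob}.

\begin{lemma}\label{budget}
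We have $\displaystyle\int_0^\tau\!\!\int\nu\ell\mu\le\frac{C\sqrt\gamma}{\lambda m}$.
\end{lemma}

\begin{proof}
For $0<r\le2$, cover $B_1$ by $Cr^{-2}$ squares of diameter less than $r$. If $\ell(y,t)\ge r$ at some point $y$ of
such a square, then the $\mu$-mass of the square at time $t$ is at most $4\pi$. So the square loses at most this
much from then on. Hence
\[
\int_0^\tau\!\!\int(-\partial_t\mu)\one_{\{\ell\ge r\}}\le Cr^{-2}.
\]
On $B_1$ we have $\ell\le\sum_r2r\one_{\{\ell\ge r\}}$, where $r$ runs over the numbers $2^j\gamma^{-1/2}\le2$,
$j\ge0$. Summation gives $\int_0^\tau\!\int(-\partial_t\mu)\ell\le C\sqrt\gamma$. It remains to note that
$\lambda m\nu\mu\le\lambda n\mu=-\partial_t\mu$.
\end{proof}

\begin{lemma}\label{diss}
Let $\gamma\ge6$, $\lambda\le1$, and $D(t)=\int\nu|\nabla\log\nu-\nabla u|^2$. For finite $T$ with
$1\le T\le\tau$,
\[
\int_1^TD(t)\,dt\le C\gamma\log(\gamma+L)+\log T .
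\]
\end{lemma}

\begin{proof}
The free energy $\cF(t)=\int\nu(\log\nu-u)$ satisfies
\begin{equation}\label{free}
\cF'=-D-\lambda\int g\nu(\log\nu+1-u)-\int\nu\,\partial_tu .
\end{equation}
By \eqref{aronson}, $\nu\le C\gamma^2$ for $t\ge1$. By Lemma~\ref{drift}, $\int|x|^2\nu(1)\le L^2+C\gamma$. With
\eqref{class} this gives $\cF(1)\le C\gamma\log(\gamma+L)$. Since $G\ge\pi$ and $\gamma\ge6$, we have
$u\le C_1\gamma-3\log(1+|x|)$. The inequality $\nu(\log\nu-u+C_1\gamma)\ge-e^{u-C_1\gamma}$ then gives
$\cF(T)\ge-C\gamma$.

For the reaction term in \eqref{free}, we use $u\le C\gamma$, $-\nu\log\nu\le\nu\log T+1/T$ and
$\lambda\iint g\nu\le1$. Its integral over $[1,T]$ is at most $C\gamma+\log T$. For the last term, the bounds
$\nu\le C\gamma^2$ and $\int\nu\le1$ give $(-\Delta)^{-1}\nu\le C\log\gamma$. So
\[
-\int\nu\,\partial_tu=\int(-\partial_t\mu)(-\Delta)^{-1}\nu\le C\gamma\log\gamma\;(-G'),
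\]
whose time integral is at most $C\gamma\log\gamma$. Integrating \eqref{free} completes the proof.
\end{proof}

\begin{proof}[Proof of the second bound in \eqref{ks}]
We may assume that $\gamma$ exceeds a large constant and that $\lambda m\le1$, since otherwise the first bound in
\eqref{ks} implies the second. By the Cauchy--Schwarz inequality, $\int|\nabla\nu-\nu\nabla u|\le D^{1/2}$. Take
$\zeta\in C_0^\infty(1,3R)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[R,2R]$, and let $\mathbf e=-\zeta(|x|)\hat x$.
Lemma~\ref{drift} gives $\mathbf e\cdot\nabla u\ge c\gamma\zeta$, so
\[
c\gamma\int_{B_{2R}\setminus B_R}\nu\le\int\nu\,\mathbf e\cdot\nabla u
=-\int\nu\,\nabla\cdot\mathbf e-\int\mathbf e\cdot(\nabla\nu-\nu\nabla u)\le C+D^{1/2}.
\]
Apply Lemma~\ref{iso} to $\nu$ multiplied by a cut-off that equals one on $B_R$ and is supported in $B_{2R}$.
The last inequality controls the term with the gradient of the cut-off, and we obtain
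\[
\int_{B_R}\nu\le C\int\nu\ell\mu+C\sqrt{\gamma D}+C\gamma^{-1/2}.
\]
Let $1\le T\le\tau$ be finite. By \eqref{occ3} and Lemma~\ref{budget},
\[
T\le C\Big(\frac{L^2}\gamma+1+\frac{\sqrt\gamma}{\lambda m}\Big)+C\Big(\gamma T\int_1^TD\Big)^{1/2}
+\frac{CT}{\sqrt\gamma}.
\]
As $\gamma$ is large, Young's inequality and Lemma~\ref{diss} give
\[
T\le C\Big(\frac{L^2}\gamma+\frac{\sqrt\gamma}{\lambda m}+\gamma^2\log(\gamma+L)\Big)+C_2\gamma\log T .
\]
Finally, $C_2\gamma\log T\le T/2+C\gamma\log\gamma$ and
$\gamma^2\log(\gamma+L)\le C\gamma^2\log\gamma+L^2/\gamma$. This completes the proof of Theorem~\ref{thm3}.
\end{proof}

\section{The weak reaction limit}\label{sec:limit}

In this section we prove Theorem~\ref{thm4}. We use the true solution of \eqref{sys} for all times, and write
$g_0=g(\cdot,0)$. By \eqref{fast}, $\epsilon M_0\tau=\lambda m\tau$ stays bounded as $\lambda\to0$, and its upper
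limit is at most $Ce^{Cv_0}$. Fix a sequence $\lambda\to0$ along which $\lambda\tau$ converges to some $S$. It
suffices to prove that
\begin{equation}\label{goal}
c\min\{P,e^{cv_0}\}\le mS\le CP .
\end{equation}

\subsection{The limit problem}

In the slow time $s=\lambda t$, put $A_\lambda(x,s)=\lambda\int_0^{s/\lambda}n(x,t)\,dt$, so that
$g=g_0e^{-A_\lambda}$. The coefficients of the equation for $n$ are bounded uniformly in $\lambda\le1$. Hence $n$
is uniformly bounded, by \eqref{aronson}, and uniformly H\"older continuous for $t\ge1$ \cite{Nash,Ar}. Along a
subsequence, $A_\lambda\to A$ locally uniformly, and $n$ converges weakly-$*$ in the variables $(x,s)$ to the
bounded function $\bar n=\partial_sA$. The coefficients converge uniformly, on bounded intervals of $s$, to
$\bar g=g_0e^{-A}$, $\bar\mu=\gamma\bar g$ and the corresponding drift $\bar b$. In slow time the equation reads
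$\lambda\partial_sn=\Delta n-\nabla\cdot(nb)-\lambda gn$. Therefore, for almost every $s$,
\begin{equation}\label{stat}
\nabla\cdot(\nabla\bar n-\bar n\bar b)=0,\qquad\bar n\ge0,\qquad\int\bar n\le m .
\end{equation}
We also have $\int\bar g(x,S)\,dx=\pi$. Multiplying \eqref{occ3} by $\lambda m$ and passing to the limit, we get
\begin{equation}\label{mS}
\int_{\R^2}A(x,S)\,dx\le mS\le C\int_{B_R}A(x,S)\,dx .
\end{equation}

\begin{lemma}
The function $A$ is radial. For almost every $s$, so is $\bar n$, and
\begin{equation}\label{ode}
\partial_r\bar n=-\Phi(w)\bar n,\qquad w(r,s)=\frac1r\int_0^r\bar\mu(r',s)\,r'\,dr' .
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may depend on all the data. Let $g^\circ$ be the angular average of $\bar g$, and put
$e(s)=\|\bar g-g^\circ\|_{L^3}$. The drift generated by $g^\circ$ is the gradient of a radial function $H$ with
$H(0)=0$. By H\"older's inequality, $\|\bar b-\nabla H\|_\infty\le Ce(s)$.

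Fix $s$ for which \eqref{stat} holds and $\bar n\not\equiv0$. By elliptic regularity and Harnack's inequality,
$\bar n$ is positive and $C^1$, and $\int_{B(x,1)}|\nabla\bar n|\le C\int_{B(x,3)}\bar n$ for all $x$. So the flux
$\nabla\bar n-\bar n\bar b$ is integrable. With $f=\bar ne^{-H}$, this flux equals
$\bar n\big(\nabla\log f-(\bar b-\nabla H)\big)$. Following \cite{BR}, we test \eqref{stat} with the truncation of
$\log f$ at the levels $\pm k$, multiplied by a spatial cut-off. Removing first the cut-off and then the
truncation, we obtain
\begin{equation}\label{fisher}
\int\bar n|\nabla\log f|^2\le\int\bar n|\bar b-\nabla H|^2\le Ce(s)^2 .
\end{equation}
Since $\bar n$ and $H$ are bounded on $B_1$, this gives $\|\nabla f\|_{L^2(B_1)}\le Ce(s)$. By the
Sobolev--Poincar\'e inequality, $\bar n$ lies within $Ce(s)$ of a radial function in $L^3(B_1)$. This is also true
if $\bar n\equiv0$. Integrating in $s$ and using that $g_0$ is radial, we find $e(s)\le C\int_0^se$. Thus
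$e\equiv0$. Now \eqref{fisher} shows that $\bar n$ is a constant multiple of $e^H$, which is \eqref{ode}.
\end{proof}

\subsection{Estimates for the radial problem}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $r_1=19/20$, $W=\min\{v_0,\sqrt\gamma\}$ and $\Lambda=1+\log(\gamma/W^2)$, so that $P=W\Lambda$. By
\eqref{ode}, $A$ is nonincreasing in $r$. Hence on $[0,r_1]$ the function $\bar\mu=2\gamma e^{-A}$ is
nondecreasing in $r$.

\textbf{Upper bound.} From $\pi=\int\bar g(x,S)\,dx\le2\pi(1-r_1^2)+2\pi e^{-A(r_1,S)}$ we get $A(r_1,S)\le1$. So
by \eqref{mS} and \eqref{ode},
\[
mS\le CA(0,S)\le C+C\int_0^S\!\!\int_0^{r_1}\bar n\,\Phi(w)\,dr\,ds .
\]
We split the integral according to the size of $\bar\mu$. The set where $\bar\mu>2W^2$ is empty unless $W=v_0$.
On this set $\Phi\le W$ and $A<\log(\gamma/W^2)$. Since $\bar n=\partial_sA$, its contribution is at most
$W\log(\gamma/W^2)$.

For fixed $s$, the set of $r\le r_1$ where $\bar\mu\le2W^2$ is empty or is an interval $[0,r_2]$. We integrate by
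parts, using \eqref{ode}, $w(0)=0$, $\partial_rw\le\bar\mu$ and $\partial_r\bar\mu\ge0$:
\[
\int_0^{r_2}\bar n\,\Phi(w)\,w\,\bar\mu^{-1/2}dr=-\int_0^{r_2}\partial_r\bar n\;w\,\bar\mu^{-1/2}dr
\le\int_0^{r_2}\bar n\,\bar\mu^{1/2}dr .
\]
Since $\Phi(w)\le\sqrt{2\Phi(w)w}\le\Phi(w)w\bar\mu^{-1/2}+\bar\mu^{1/2}$, it follows that
$\int_0^{r_2}\bar n\Phi(w)\le2\int_0^{r_2}\bar n\bar\mu^{1/2}$. But
$\bar n\bar\mu^{1/2}=-2\partial_s\bar\mu^{1/2}$. So for each $r$, the integral of $\bar n\bar\mu^{1/2}$ over the
times when $\bar\mu\le2W^2$ is at most $2\sqrt2W$. Altogether $mS\le CW\Lambda$.

\textbf{Lower bound.} By time $S$ the target has lost mass at least $3\pi/4$, of which at most $\pi/2$ came from
$B_{1/2}$. The loss outside $B_{1/2}$ is at most $2\pi A(1/2,S)$. Hence $A(1/2,S)\ge1/8$.

Let $k=\lceil W\rceil$, $h=1/(4k)$ and $r\in[1/4,1/2-h]$. For $r'\in[r+h/2,r+h]$, the monotonicity of $\bar\mu$
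gives $w(r')\ge h\bar\mu(r)/4$. Therefore
\[
\int_r^{r+h}\Phi(w)\ge\frac h2\min\Big\{v_0,\frac{h\bar\mu(r)}4\Big\}\ge c\min\Big\{1,\frac{\bar\mu(r)}{W^2}\Big\},
\]
and \eqref{ode} yields $\bar n(r)-\bar n(r+h)\ge c\,\bar n(r)\min\{1,\bar\mu(r)/W^2\}$. We integrate in $s$, with
$a=A(r,s)$ as the new variable:
\[
A(r,S)-A(r+h,S)\ge c\int_0^{A(r,S)}\min\Big\{1,\frac{2\gamma e^{-a}}{W^2}\Big\}\,da\ge c\min\{A(r,S),\Lambda\}.
\]
Thus the numbers $a_j=A(\frac12-jh,S)$, $0\le j\le k$, satisfy $a_0\ge1/8$ and
$a_{j+1}\ge a_j+c\min\{a_j,\Lambda\}$. If $a_j<\Lambda$ for all $j<k/2$, then $a_k\ge(1+c)^{k/2}/8$. Otherwise
$a_k\ge ck\Lambda/2$. By \eqref{mS},
\[
mS\ge c\,a_k\ge c\min\{e^{cW},W\Lambda\}.
\]
If $W=v_0$, this is the lower bound in \eqref{goal}. If $W=\sqrt\gamma$, then $\Lambda=1$ and $e^{cW}\ge cP$, so
\eqref{goal} holds again.
\end{proof}

\end{document}
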